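\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\newtheorem{cori}[thmi]{Corollary}
\renewcommand{\thethmi}{\Alph{thmi}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\X}{\mathcal X}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\neb}{\mathcal N}
\newcommand{\gate}{\mathfrak g}
\newcommand{\dist}{\textup{\textsf{d}}}

\begin{document}

\title[Distortion of flats in hierarchically hyperbolic spaces]{A distortion gap and optimal bounds for quasiflats in hierarchically hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

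\begin{abstract}
Let $\X$ be an asymphoric hierarchically hyperbolic space of rank $\nu$, for instance a mapping class group. Behrstock, Hagen and Sisto proved that a quasi-isometrically embedded copy of $\R^\nu$ in $\X$ is at finite Hausdorff distance from a finite union of standard orthants. We prove this for every coarse embedding of $\R^\nu$ that is not exponentially distorted, by showing that such a map is automatically a quasi-isometric embedding. Horocycles show that exponential distortion has to be excluded. In right-angled Artin groups, and in mapping class groups of punctured spheres and tori, no condition on the distortion is needed.

We also find the optimal dependence on the quasi-isometry constants. A $(K,C)$--quasiflat needs $O(K^{2\nu-2})$ orthants, and lies within $O(K^2(1+C+\log K))$ of their hull. The logarithm, which is absent in rank one, is necessary in every higher rank.
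\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two facts govern paths in a hyperbolic space. The first is the Morse lemma, which keeps quasigeodesics near geodesics. The second is that distortion has a gap: a coarse embedding of the line is either a quasigeodesic or, like a horocycle, exponentially distorted. This goes back to Gromov \cite{Gro87}; see \cite{Kap} for subgroups.

The first fact has many analogues in higher rank. Quasiflats of maximal dimension are described by Kleiner--Leeb and Eskin--Farb in symmetric spaces \cite{KL97,EF}, and by Bestvina--Kleiner--Sageev and Huang in CAT(0) complexes \cite{BKS,Hua}. Behrstock--Hagen--Sisto \cite{BHS} treat \emph{hierarchically hyperbolic spaces} (HHSs), a class containing mapping class groups, Teichm\"uller spaces, right-angled Artin and Coxeter groups, and most $3$--manifold groups. In this paper we extend the second fact to HHSs of any rank, and we put the first into an optimal quantitative form.

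Three notions appear in the statements; details are in Section~\ref{sec:background}.
\begin{itemize}
\item The \emph{rank} $\nu$ is the largest number of unbounded factors in a product region. The HHS is \emph{asymphoric} if it has no product regions with $\nu+1$ arbitrarily large factors. This holds for all hierarchically hyperbolic groups (HHGs).
\item A \emph{standard orthant} is a product of $\nu$ hierarchy rays in such a region.
\item The \emph{hull} $H(A)$ is the coarse analogue of the convex hull of $A$.
\end{itemize}
Throughout, $\X$ is an asymphoric HHS of rank $\nu\ge1$. The main theorem of \cite{BHS} says that the image of a quasi-isometric embedding $\R^\nu\to\X$ is at finite Hausdorff distance from a finite union of standard orthants.

\subsection*{The distortion gap}
A coarsely Lipschitz map $f\colon\R^n\to\X$ is a \emph{coarse embedding} if its \emph{distortion}
\[\Delta_f(r)=1+\sup\{|x-y| : \dist(f(x),f(y))\le r\}\]
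is finite for every $r$. It is a quasi-isometric embedding exactly when $\Delta_f$ has a linear upper bound.

\begin{thmi}[Quasiflats theorem for coarse embeddings]\label{thmi:gap}
There exists $\epsilon_0>0$, depending only on $\X$, such that the following are equivalent for every coarse embedding $f\colon\R^\nu\to\X$:
\begin{enumerate}
\item $\liminf_{r\to\infty}r^{-1}\log\Delta_f(r)<\epsilon_0$;
\item $f$ is a quasi-isometric embedding;
\item $f(\R^\nu)$ is at finite Hausdorff distance from a finite union of standard orthants.
\end{enumerate}
\end{thmi}

So the linear bound on distortion assumed in \cite{BHS} can be replaced by a subexponential one, even along a sparse sequence of scales. Only the value of $\epsilon_0$ is left to improve, since the product of a horocycle with $\R^{\nu-1}$ in $\mathbb H^2\times\R^{\nu-1}$ has distortion comparable to $e^{r/2}$.

The implication (2)$\Rightarrow$(3) is the theorem of \cite{BHS}, and we use it. The new content is (1)$\Rightarrow$(2). Later work has widened the class of targets and the range of dimensions: Bowditch \cite{Bow} deals with coarse median spaces, and Huang--Kleiner--Stadler \cite{HKS} with Morse quasiflats. Both start from a quasi-isometric embedding. Kleiner--Lang \cite{KL20} study more general quasi-minimizing cycles, under a Euclidean bound on their volume growth. For us such a bound is the main thing to be proved. We know of no earlier form of Theorem~\ref{thmi:gap} in rank at least two, even for polynomial distortion in a mapping class group.

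Above the rank, exponential distortion is unavoidable. This should be compared with Bensaid's theorem \cite{Ben} that a coarse embedding of $\R^n$ into a symmetric space of rank $k<n$ distorts every $k$--plane.

\begin{cori}[Above the rank]\label{cori:above}
If $n>\nu$, then every coarse embedding $f\colon\R^n\to\X$ satisfies $\liminf_{r\to\infty}r^{-1}\log\Delta_f(r)\ge\epsilon_0$.
\end{cori}

In some groups there is no room for horocycles, and the hypothesis disappears.

\begin{cori}[Rank equal to dimension]\label{cori:dim}
Let $G$ be an HHG of rank $\nu$, and suppose that a finite index subgroup has a finite classifying space of dimension $\nu$. Then every coarse embedding $\R^\nu\to G$ satisfies (2) and (3). This applies to right-angled Artin groups, and to mapping class groups of spheres with at least four punctures and of tori with at least one.
\end{cori}

\subsection*{Optimal bounds}
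A \emph{$(K,C)$--quasiflat} is the image of a map $f\colon\R^\nu\to\X$ with
\[K^{-1}|x-y|-C\le\dist(f(x),f(y))\le K|x-y|+C,\]
where $K\ge1$ and $C\ge0$. By \cite[Theorem 4.14, Lemma 4.17]{BHS}, the number of orthants, and the distance from the quasiflat to their hull, are bounded in terms of $K$ and $C$. Bowditch \cite{Bow} obtains a uniform Hausdorff approximation by a complex of boundedly many boxes. These results use ultralimits and give no rates.

\begin{thmi}[Optimal bounds for quasiflats]\label{thmi:bounds}
There exists $c$, depending only on $\X$, such that the following hold for every $(K,C)$--quasiflat $Q$.
\begin{enumerate}
\item $Q$ is at finite Hausdorff distance from a union of at most $cK^{2\nu-2}$ standard orthants.
\item If $Q$ lies in a finite neighborhood of a set $P$, such as this union, then it lies within distance $cK^2(1+C+\log K)$ of $H(P)$.
\end{enumerate}
For every $\nu\ge2$ both bounds are optimal up to the value of $c$: the first in a product of $\nu$ free groups, and the second in $\mathbb H^2\times\R^{\nu-1}$.
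\end{thmi}

In rank one, the optimal bound in the Morse lemma has order $K^2(1+C)$, by Gou\"ezel--Shchur \cite{GS}. Example~\ref{exmp:log} shows that this fails in $\mathbb H^2\times\R$.

We point out two things that are not proved here. Theorem~\ref{thmi:gap} gives no bound on the quasi-isometry constants in terms of $\Delta_f$. Theorem~\ref{thmi:bounds}(2) is a containment, like the statement in \cite{BHS} that it sharpens, and we give no rate for Bowditch's two-sided approximation.

\subsection*{Sketch of the proofs}
The hull of boundedly many points is modeled on a $\nu$--dimensional cube complex \cite{BHS}. Hence a $(\nu+1)$--simplex of diameter $s$ can be straightened so as to have volume $O(s^\nu)$. We deduce a weighted filling inequality for $\nu$--cycles (Proposition~\ref{prop:filling}), which implies that the filling radius is logarithmic in the volume.

Improved filling inequalities from the rank upwards are due to Wenger \cite{Wen}, and to Behrstock--Dru\c{t}u \cite{BD} for mapping class groups. Peteranderl \cite{Pet} recently proved the linear inequality in Hadamard spaces of finite asymptotic Nagata dimension, and Stadler \cite{Sta} showed that it fails in general Hadamard spaces. An HHS need not have finite dimension or bounded geometry, so we minimize a concave functional in place of volume. The proof borrows three ideas: Gromov's smoothing \cite{Gro82}, correlated random rounding as in Kleinberg--Tardos \cite{KT}, and the device of \v{S}pakula--Wright \cite{SW} for pushing a ball into a single interval.

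If $f$ is not exponentially distorted, the filling inequality forces $f$ to be quasi-minimizing. We then compare the image of a cube with a dyadic filling of its boundary, and average over the size of the cube. Each repetition lowers the exponent in the estimate for the extrinsic volume growth by one, until the growth is Euclidean. At that point, large pieces of the image lie near hulls of boundedly many points. As in \cite{BHS}, we pass to a limit cube complex, where a degree computation finishes the proof. Theorem~\ref{thmi:bounds} comes from the same tools, with the constants recorded.

\subsection*{Outline}
Section~\ref{sec:background} collects facts about hulls and constructs straight simplices. Section~\ref{sec:filling} proves the filling inequality, and Section~\ref{sec:flats} applies it to coarse embeddings. Theorem~\ref{thmi:gap} and its corollaries are proved in Section~\ref{sec:gap}. Section~\ref{sec:bounds} contains the proof of Theorem~\ref{thmi:bounds}, including the examples.

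\section{Background}\label{sec:background}

The letter $c$ denotes a constant which depends only on $\X$ and its hierarchical structure, and which may change from line to line. Balls $B(x,r)$ and neighborhoods $\neb_r(A)$ are closed. We give $\R^\nu$ the sup norm, which affects $K$ only by a bounded factor. Cube complexes carry the $\ell^1$ metric unless stated otherwise.

\subsection{Hulls, gates and orthants}
We refer to \cite{hhs2} for the axioms. The structure includes uniformly hyperbolic spaces $\mathcal CU$, uniformly coarsely Lipschitz projections $\pi_U\colon\X\to\mathcal CU$, and an orthogonality relation on the indices $U$. The rank $\nu$ is the largest number of pairwise orthogonal indices with unbounded projection. Asymphoric means that among any $\nu+1$ pairwise orthogonal indices, one has $\diam\mathcal CU$ below a fixed bound. Standard orthants are as in \cite[Definition 4.1]{BHS}. They are images of $[0,\infty)^\nu$ under uniform quasi-isometric embeddings.

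Fix a sufficiently large $\theta$. The hull $H(A)$ consists of the points which, for every $U$, project within $\theta$ of a geodesic between points of $\pi_U(A)$. Hulls and standard orthants are uniformly \emph{hierarchically quasiconvex} \cite[Lemma 6.2]{hhs2}, \cite[Lemma 4.3]{BHS}. Such a set $P$ has the following properties, with uniform constants \cite[Section 5]{hhs2}.
\begin{itemize}
\item Each $\pi_U(P)$ is quasiconvex.
\item If $\pi_U(x)$ is within $r$ of $\pi_U(P)$ for all $U$, then $\dist(x,P)$ is bounded in terms of $r$.
\item There is a coarsely Lipschitz coarse retraction $\gate_P\colon\X\to P$, the \emph{gate}, which in each $\mathcal CU$ is coarsely the closest point projection to $\pi_U(P)$.
\end{itemize}

\begin{thm}[Behrstock--Hagen--Sisto]\label{thm:BHS}\
\begin{enumerate}
\item For each $k$ there is $\lambda$ with the following property. If $A\subset\X$ and $1\le|A|\le k$, there is a $(\lambda,\lambda)$--quasi-isometry $Y^{(0)}\to H(A)$, where $Y$ is a finite CAT(0) cube complex of dimension at most $\nu$ which is the convex hull of at most $k$ vertices.
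\item Every quasiflat of dimension $\nu$ is at finite Hausdorff distance from a finite union of standard orthants.
\item If $O,O'$ are standard orthants, then $\gate_O(O')$ lies in a finite neighborhood of $O'$. If $O,O'$ are at infinite Hausdorff distance, it also lies in a finite neighborhood of a proper face of $O$.
\end{enumerate}
\end{thm}

In \cite{BHS}, these are Theorem 2.1 with Corollary 2.14, Theorem 4.13, and Lemma 4.11 with its proof.

\begin{lem}\label{lem:hulls}\
\begin{enumerate}
\item $\diam H(A)\le c\diam A+c$ for every nonempty bounded $A$.
\item If $A'\subset\neb_r(H(A))$, then $H(A')\subset\neb_{r'}(H(A))$, where $r'$ depends only on $r$.
\item Given $o,y\in\X$ and $t\ge1$, there is $y'\in B(y,ct)$ which lies in $\neb_c(H(\{o,z\}))$ for every $z\in B(y,t)$.
\end{enumerate}
\end{lem}

\begin{proof}
By Russell--Spriano--Tran \cite[Section 5]{RST}, $H(A)$ is uniformly Hausdorff close to the set obtained from $A$ by boundedly many rounds of joining pairs of points by uniform hierarchy paths. These paths are uniform quasigeodesics, which gives (1). Assertion (2) holds in each $\mathcal CU$, and therefore in $\X$ by hierarchical quasiconvexity.

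For (3), let $y'$ be the gate of $o$ in $H(B(y,t))$. Then $\dist(y,y')\le ct$ by (1). In a hyperbolic space, the projection of a point to a quasiconvex set is close to every geodesic from the point to the set. So $\pi_U(y')$ is uniformly close to a geodesic from $\pi_U(o)$ to $\pi_U(z)$ for all $U$, and hierarchical quasiconvexity of $H(\{o,z\})$ applies.
\end{proof}

\begin{lem}[Growth of hulls]\label{lem:growth}
For each $k$ there is $c_k$ such that, for $A$ and $Y$ as in Theorem~\ref{thm:BHS}(1):
\begin{enumerate}
\item a ball of radius $R\ge1$ in $Y$ contains at most $c_kR^\nu$ vertices;
\item for $c_k\le t\le R$ and $p\in\X$, the set $H(A)\cap B(p,R)$ is covered by at most $c_k(R/t)^\nu$ balls of radius $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Y$ be the convex hull of $y_1,\dots,y_k$. Every hyperplane separates $y_1$ from some $y_j$, and at most $\nu$ hyperplanes cross pairwise. By Dilworth's theorem, the hyperplanes fall into $m\le k\nu$ nested chains. Given an integer $n\ge1$, mark every $n$th hyperplane in each chain. Call two vertices equivalent if no marked hyperplane separates them. Each class has diameter at most $m(n-1)$.

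Fix a vertex $v$. At most $m(2R/n+1)$ marked hyperplanes separate $v$ from some vertex of $B(v,R)$. The class of a vertex $y$ is determined by the set of marked hyperplanes separating it from $v$. This set is determined by its elements that are maximal in the order of separation from $v$. These cross pairwise, so there are at most $\nu$ of them. Thus $B(v,R)$ meets at most $(1+m(2R/n+1))^\nu$ classes. Taking $n=1$ gives (1). Taking $n=\lfloor t/(4\lambda k\nu)\rfloor$ and applying the quasi-isometry gives (2).
\end{proof}

\subsection{Chains and straightening}
All chains are finite and have coefficients in $\Z/2$. A \emph{$j$--simplex} in a set is a subset with $j+1$ elements. We use the augmented chain complex, so a $0$--cycle has an even number of points. We identify a chain $T$ with its set of simplices, and write $|T|$ for their number and $\supp T$ for the set of their vertices. A chain is \emph{$r$--fine} if its simplices have diameter at most $r$.

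A map $\phi$ of sets induces a chain map $\phi_\#$, where lists with a repeated entry count as zero. Given two maps $\phi,\psi$ and a linear order on their domain, the \emph{prism} operator
\[\Pi\{v_0<\dots<v_j\}=\sum_i\{\phi v_0,\dots,\phi v_i,\psi v_i,\dots,\psi v_j\}\]
satisfies $\partial\Pi+\Pi\partial=\phi_\#+\psi_\#$. Every cycle bounds its cone from any point.

\begin{lem}[Straightening]\label{lem:straight}
For each $r\ge0$ there are $\kappa\ge\max\{r,1\}$ and a chain map $\sigma$ from chains in $\X$ to chains in $\X$, defined in degrees at most $\nu+1$, such that $\sigma(\tau)=\tau$ when $\diam\tau\le r$, and for every simplex $\tau$:
\begin{enumerate}
\item $\sigma(\tau)$ is $\kappa$--fine and supported in $\neb_\kappa(H(\tau))$;
\item a ball of radius $R\ge1$ meets at most $\kappa R^\nu$ simplices of $\sigma(\tau)$.
\end{enumerate}
\end{lem}

\begin{proof}
We induct on the dimension, enlarging $\kappa$ at each step. Here ``uniform'' means depending only on $\X$ and $r$. Put $\sigma(\tau)=\tau$ if $\diam\tau\le r$; the faces of such a simplex have the same property. Otherwise let $z=\sigma(\partial\tau)$. This is a uniformly fine cycle, uniformly close to $H(\tau)$.

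Let $\mathfrak p\colon Y^{(0)}\to H(\tau)$ be given by Theorem~\ref{thm:BHS}(1). Choose $\mathfrak q\colon\supp z\to Y^{(0)}$ with $\mathfrak{pq}$ uniformly close to the identity. Contract $Y$ to a vertex along CAT(0) geodesics, in small time steps, rounding to the nearest vertex at each step. By convexity of the CAT(0) metric, the prisms between consecutive steps add up to a uniformly fine chain $b$ in $Y^{(0)}$ with $\partial b=\mathfrak q_\#z$. Set $\sigma(\tau)=\mathfrak p_\#b+\Pi z$, where $\Pi$ is the prism between the identity and $\mathfrak{pq}$. Then $\partial\sigma(\tau)=z$, and (1) holds.

By Lemma~\ref{lem:growth}(1), the number of \emph{all} uniformly fine simplices meeting an $R$--ball of $Y^{(0)}$ is $O(R^\nu)$. This proves (2) for $\mathfrak p_\#b$. For $\Pi z$ it follows by induction.
\end{proof}

From now on, $\sigma,\kappa$ are given by Lemma~\ref{lem:straight} for $r=0$, and $\sigma',\kappa'$ are given by it for $r=\kappa$. By Lemma~\ref{lem:hulls}(1), if $\diam\tau\le\ell$ with $\ell\ge1$, then $\sigma(\tau)$ and $\sigma'(\tau)$ have at most $c\ell^\nu$ simplices and lie within $c\ell$ of each vertex of $\tau$.

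For $w\colon\X\to(0,\infty)$, put $\|T\|_w=\sum_{\tau\in T}\max_\tau w$. We call $w$ an \emph{$s$--weight} if $\log w$ is $(1/s)$--Lipschitz. The basic example is $w_{p,t}(a)=e^{-\dist(p,a)/t}$, which is an $s$--weight for $t\ge s$. Writing $w_{p,t}=w_{p,2t}^2$ and summing Lemma~\ref{lem:straight}(2) over annuli gives, for $t\ge1$,
\begin{equation}\label{eq:simplex}
\|\sigma(\tau)\|_{w_{p,t}}\le c\,t^\nu e^{-\dist(p,\supp\sigma(\tau))/2t}.
\end{equation}

\section{Filling cycles at the rank}\label{sec:filling}

The following is a weighted isoperimetric inequality in which the filling is measured by its separated subsets.

\begin{prop}[Filling inequality]\label{prop:filling}
There are $s\ge2\kappa'$ and $c_0$, depending only on $\X$, with the following property. Let $w$ be an $s$--weight and let $Z$ be a $\kappa$--fine $\nu$--cycle. Then $Z=\partial W$ for a $\kappa'$--fine chain $W$ such that
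\[\sum_{a\in E}w(a)\le c_0\|Z\|_w\]
for every $E\subset\supp W$ whose points are pairwise more than $2s$ apart.
\end{prop}

\begin{proof}
Let $s$ be large; its value is chosen below, and the constants $c$ in this proof do not depend on it. Assume $Z\ne0$, and put $\beta=1/(\nu+2)$.

\textbf{A concave functional:} A \emph{presentation} of a $\kappa'$--fine $(\nu+1)$--chain $W$ is a finite family $(y_i,W_i)_{i\in I}$ with $W=\sum W_i$, where $W_i$ is a nonzero $\kappa'$--fine chain supported in $B(y_i,s)$. Its \emph{cost} is $\sum_iw(y_i)|W_i|^\beta$. Let $\Phi(W)$ be the infimum of the costs. Then $\Phi$ is subadditive and $\Phi(W)\le\|W\|_w$. Distinct points of a set $E$ as in the statement lie in distinct $W_i$, so $\sum_Ew\le e\,\Phi(W)$.

The cycle $Z$ has $\kappa'$--fine fillings, for instance the image of a cone under $\sigma'$. Let $\Phi_0$ be the infimum of $\Phi$ over them. It is positive, because the support of every filling contains $\supp Z$. Fix a filling $W$ and a presentation of cost $\Gamma\le2\Phi_0$. We shall construct a $\kappa'$--fine filling $W'$ with
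\begin{equation}\label{eq:improve}
\Phi(W')\le\Gamma/4+cs^\nu\|Z\|_w.
\end{equation}
Then $\Gamma\le2\Phi_0\le\Gamma/2+2cs^\nu\|Z\|_w$, so $W$ is as required.

\textbf{Random rounding:} Put
\begin{gather*}
q_i=|W_i|^\beta,\qquad a_i(x)=q_i\max\{0,2-\dist(x,y_i)/s\},\\
N(i)=\{j:\dist(y_i,y_j)\le3s\},\qquad P_i=\sum_{j\in N(i)}q_j.
\end{gather*}
If $x\in\supp W_i$, then $a_i(x)\ge q_i$, and $a_j(x)=0$ for $j\notin N(i)$. Take independent uniform samples $(j_n,h_n)$, $n\ge1$, from $I\times(0,2\max q_i]$. For $x\in\bigcup\supp W_i$, let $\iota(x)=j_n$, where $n$ is least with $h_n\le a_{j_n}(x)$. This is defined almost surely, and $\iota(x)\in N(i)$ for $x\in\supp W_i$.

Fix $\tau\in W_i$. Call a sample $(j,h)$ \emph{relevant} if $h\le\max_\tau a_j$, and \emph{decisive} if $h\le\min_\tau a_j$. The relevant samples form an independent sequence, and each fails to be decisive with probability
\[\frac{\sum_j(\max_\tau a_j-\min_\tau a_j)}{\sum_j\max_\tau a_j}\le\frac{\kappa'P_i}{sq_i}.\]
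Every vertex of $\tau$ chooses a relevant sample, no later than the first decisive one. So $\iota$ can be injective on the $\nu+2$ vertices of $\tau$ only if none of the first $\nu+1$ relevant samples is decisive. Since $|W_i|=q_i^{\nu+2}$, the expected number of simplices of $W_i$ on which $\iota$ is injective is at most
\begin{equation}\label{eq:survive}
(\kappa'/s)^{\nu+1}q_iP_i^{\nu+1}.
\end{equation}

\textbf{Clusters:} Go through $I$ in order of non-increasing $P_i$. Select $i$ if $N(i)$ is disjoint from $N(i')$ for every previously selected $i'$. Each $j\in I$ can then be assigned to a selected $i$ with $N(i)\cap N(j)\ne\emptyset$ and $P_j\le P_i$. Let $G_i$ be the set of indices assigned to $i$, and put $S_i=P_i+\sum_{j\in G_i}q_j$. For selected $i$, the sets $N(i)$ are pairwise disjoint, as are the sets $G_i$. Also $\dist(y_i,y_j)\le6s$ for $j\in N(i)\cup G_i$. Hence
\begin{equation}\label{eq:clusters}
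\sum_{i\text{ selected}}w(y_i)S_i\le2e^6\Gamma.
\end{equation}

\textbf{Pushing each cluster into an interval:} Fix $o\in\X$. Let $y_j'$ be given by Lemma~\ref{lem:hulls}(3) for $y=y_j$ and $t=9s$. Put $\psi(x)=y'_{\iota(x)}$, so that $\psi$ moves points by at most $cs$. For selected $i$, let
\[V_i=\sigma'\psi_\#\Big(\sum_{j\in G_i}W_j\Big).\]
If $j\in G_i$ and $x\in\supp W_j$, then $\dist(y_{\iota(x)},y_i)\le9s$, and so $\psi(x)\in\neb_c(H(\{o,y_i\}))$. By Lemma~\ref{lem:hulls}(2),
\[\supp V_i\subset\neb_c(H(\{o,y_i\}))\cap B(y_i,cs).\]
For large $s$, Lemma~\ref{lem:growth}(2) covers this set by $c$ balls of radius $s/2$. Each simplex of $V_i$ lies in one of the concentric balls of radius $s$. Therefore $\Phi(V_i)\le c\,w(y_i)|V_i|^\beta$.

A simplex on which $\iota$ is not injective contributes nothing to $V_i$, and any other contributes at most $cs^\nu$ simplices. So \eqref{eq:survive} gives $\mathbb E|V_i|\le cs^{-1}S_i^{\nu+2}$. By Jensen's inequality and \eqref{eq:clusters},
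\[\mathbb E\,\Phi(\sigma'\psi_\#W)\le\sum_{i\text{ selected}}c\,s^{-\beta}w(y_i)S_i\le c\,s^{-\beta}\Gamma.\]
Choose $s$ so that the right side is at most $\Gamma/4$, and fix an outcome for which $\Phi(\sigma'\psi_\#W)\le\Gamma/4$.

\textbf{Conclusion:} Let $\Pi$ be the prism between the identity and $\psi$, and put $W'=\sigma'\psi_\#W+\sigma'\Pi Z$. Then $\partial W'=\sigma'Z=Z$. Each $\tau\in Z$ contributes at most $cs^\nu$ simplices to $\sigma'\Pi Z$, all within $cs$ of $\tau$. So $\|\sigma'\Pi Z\|_w\le cs^\nu\|Z\|_w$, and \eqref{eq:improve} follows.
\end{proof}

We fix $s$ and $c_0$ for the rest of the paper, and put $\epsilon_0=1/(6\nu s)$.

\section{Coarse flats and hulls}\label{sec:flats}

In this section $f\colon\Z^\nu\to\X$ is $L$--Lipschitz with $L\ge1$, and $\Delta$ is a nondecreasing integer-valued function such that
\[\dist(f(x),f(y))\le r\quad\Longrightarrow\quad|x-y|<\Delta(r).\]
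Put $Q=f(\Z^\nu)$ and $F=\sigma f_\#$. Fix $c_1\ge1$, depending only on $\X$, such that if $\tau\subset\Z^\nu$ is a simplex of diameter at most $\ell$, where $\ell\ge1$, and $v\in\tau$, then
\begin{equation}\label{eq:F}
\supp F(\tau)\subset B(f(v),c_1L\ell),\qquad|F(\tau)|\le c_1(L\ell)^\nu.
\end{equation}

Triangulate $\R^\nu$ by the standard subdivision of the unit cubes, with vertex set $\Z^\nu$. For an integer $R\ge1$, let $\Omega_R=[-R,R]^\nu$, and let $[\Omega_R]$ be the sum of its $\nu$--simplices. Sums over a subset of $\R^\nu$, and its image under $f$, refer to its lattice points. A $\kappa$--fine $\nu$--chain $T$ in $\X$ \emph{spans} $\Omega_R$ if $\partial T=F\partial[\Omega_R]$.

\subsection{Quasi-minimality}
Our first lemma says that a homology between the image of a cube and another spanning chain has to leave the image wherever the two chains are far apart.

\begin{lem}[Fillings are thick]\label{lem:thick}
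Let $h\ge c_1L+4s$ and $\delta=\Delta(3h)$. Let $T$ span $\Omega=\Omega_R$, and let $W$ be a $\kappa'$--fine chain with $\partial W=F[\Omega]+T$. If $x\in\Z^\nu$ and $B(x,2\delta)\subset\Omega$, then there are $z\in\Z^\nu\cap B(x,\delta)$ and $a\in B(f(z),h+s)$ such that either $a\in\supp T$, or $a\in\supp W$ and $\dist(a,Q)>h$.
\end{lem}

\begin{proof}
Choose $g\colon\X\to\Z^\nu$ with $\dist(a,fg(a))=\dist(a,Q)$. Choose $\xi\in\R^\nu$ with $|\xi-x|<1$, outside the convex hull of any $\nu$ lattice points. For a $\nu$--simplex $\tau\subset\Z^\nu$, let $\omega(\tau)=1$ if $\xi$ is in its convex hull, and $\omega(\tau)=0$ otherwise. Then $\omega$ vanishes on boundaries, because a map from the $\nu$--sphere to $\R^\nu$ has degree zero. Also $\omega([\Omega])=1$.

Let $\tau$ be a simplex of the triangulation and let $v\in\tau$. By \eqref{eq:F}, the map $fg$ sends $\supp F(\tau)$ into $B(f(v),2c_1L)$. So $g_\#F(\tau)$ is supported within $\delta-1$ of $v$. Assign to $\tau$ the full simplex on the lattice points within $\delta-1$ of its vertices. This is an acyclic carrier for both $g_\#F$ and the inclusion. Hence $g_\#F[\Omega]+[\Omega]$ is a boundary plus a sum of simplices, each lying in a ball of radius $\delta$ centered on $\partial\Omega$. These balls miss $\xi$, so $\omega(g_\#F[\Omega])=1$.

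Let $W_0$ be the sum of the simplices of $W$ contained in $\neb_h(Q)$, and put
\[U=F[\Omega]+\partial W_0=T+\partial(W+W_0).\]
The first expression shows that $U$ is $\kappa'$--fine, that it is supported in $\neb_h(Q)$, and that $\omega(g_\#U)=1$. So $\xi$ is in the convex hull of $g(\tau)$ for some $\tau\in U$. As $\diam fg(\tau)\le2h+\kappa'\le3h$, we have $\diam g(\tau)\le\delta-1$. Take $b\in\tau$ and $z=g(b)$. Then $|z-x|\le\delta$ and $\dist(b,f(z))\le h$.

By the second expression, either $\tau\in T$, or $\tau$ is a face of a simplex of $W$ that has a vertex outside $\neb_h(Q)$. Let $a$ be $b$ in the first case, and that vertex in the second.
\end{proof}

\begin{defn}[Quasi-minimizing]
The map $f$ is \emph{quasi-minimizing} with constant $t_0\ge1$ if, for all $p\in\X$, $t\ge t_0$ and $R$, and every $T$ spanning $\Omega_R$,
\begin{equation}\label{eq:qm}
\sum_{x\in\Omega_R}w_{p,t}(f(x))\le t_0\Big(\|T\|_{w_{p,t}}+\sum_{x\in\partial\Omega_R}w_{p,t}(f(x))\Big).
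\end{equation}
\end{defn}

\begin{prop}\label{prop:qm}
If $\liminf_{r\to\infty}r^{-1}\log\Delta(r)<\epsilon_0$, then $f$ is quasi-minimizing, with a constant depending only on $\X$, $L$ and $\Delta$.
\end{prop}

\begin{proof}
Let $h$ and $\delta$ be as in Lemma~\ref{lem:thick}. By hypothesis and the value of $\epsilon_0$, we can choose $h$ to make $\delta^\nu e^{-h/2s}$ as small as we like. Let $t\ge2L\delta+h+2s$. Write $w_0=w_{p,t}$ and $\Omega=\Omega_R$, and let $V$ be the left side of \eqref{eq:qm}. The function
\[w(a)=w_0(a)\exp\big(\min\{\dist(a,Q),h\}/2s\big)\]
is an $s$--weight which agrees with $w_0$ on $Q$. By \eqref{eq:F}, $\|F[\Omega]\|_w\le c_LV$, where $c_L$ depends only on $\X$ and $L$. Also $\|T\|_w\le e^{h/2s}\|T\|_{w_0}$. Let $W$ be the filling of $F[\Omega]+T$ given by Proposition~\ref{prop:filling} for $w$.

For each $x$ with $B(x,2\delta)\subset\Omega$, let $z(x)$ and $a(x)$ be given by Lemma~\ref{lem:thick}. Then $\dist(a(x),f(x))\le t$, so $w_0(f(x))\le e\,w_0(a(x))$. If $\dist(a(x),a(x'))\le2s$, then $\dist(fz(x),fz(x'))\le3h$, and so $|x-x'|\le3\delta$. Thus on each of the $(4\delta)^\nu$ congruence classes modulo $4\delta$, the points $a(x)$ are pairwise more than $2s$ apart.

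The $x$ with $a(x)\in\supp T$ therefore contribute at most $e(4\delta)^\nu(\nu+1)\|T\|_{w_0}$ to $V$. For the others, $w_0(a(x))=e^{-h/2s}w(a(x))$, so they contribute at most
\[e(4\delta)^\nu e^{-h/2s}c_0\big(c_LV+e^{h/2s}\|T\|_{w_0}\big).\]
Finally, the $x$ within $2\delta$ of $\partial\Omega$ contribute at most $e(4\delta+1)^\nu\sum_{\partial\Omega}w_0\circ f$. Choose $h$ so that the coefficient of $V$ is at most $1/2$, and absorb that term.
\end{proof}

\subsection{Dyadic fillings}
We now build the spanning chains to which \eqref{eq:qm} will be applied. Let $\rho_j\colon\Z^\nu\to2^j\Z^\nu$ round each coordinate down. Given $R$, choose $J$ with $R<2^J\le2R$, and put $z_j=(\rho_j)_\#\partial[\Omega_R]$. For $j<J$, let $b_j$ be the prism on $z_j$ between the identity and $\rho_{j+1}$. Let $b_J$ be the cone on $z_J$ from $0$. Then $\partial b_j=z_j+z_{j+1}$ for $j<J$, and $\partial b_J=z_J$. So $\sum_{j\le J}F(b_j)$ spans $\Omega_R$.

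The simplices of $z_j$ and $b_j$ have diameter at most $2^{j+1}$. Their vertices lie in $2^j\Z^\nu$, within $2^{j+1}$ of $\partial\Omega_R$. So each vertex is in at most $c$ of these simplices, and
\begin{equation}\label{eq:count}
|z_j|,\ |b_j|\le c\,(R/2^j)^{\nu-1}.
\end{equation}

\begin{prop}[Euclidean growth]\label{prop:euclid}
If $f$ is quasi-minimizing with constant $t_0$, then for all $p\in\X$ and $t\ge t_0$,
\[\sum_{x\in\Z^\nu}w_{p,t}(f(x))\le c_2t^\nu,\]
where $c_2$ depends only on $\X$, $L$ and $t_0$.
\end{prop}

\begin{proof}
Here $\lesssim$ hides constants depending only on $\X$, $L$ and $t_0$. Put $u(x)=\dist(p,f(x))$ and
\[\Theta(R,t)=t^{-\nu}\sum_{x\in\Omega_R}e^{-u(x)/t}.\]

\textbf{A recursive inequality:} Consider the dyadic filling for $\Omega_{R'}$, where $R\le R'\le2R$. Let $\ell=2^j$ and $m=\max\{t,\ell\}$, and let $v\in\tau\in b_j$. We claim that
\[\|F(\tau)\|_{w_{p,t}}\lesssim(t\ell/m)^\nu e^{-u(v)/2m}.\]
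For $\ell\le t$ this follows from \eqref{eq:F}. For $\ell>t$ it follows from \eqref{eq:simplex}, because $\dist(p,\supp F(\tau))\ge u(v)-2c_1L\ell$.

On the cube $v+[0,\ell)^\nu$, the function $e^{-u/2m}$ varies by a bounded factor. These cubes are disjoint for distinct $v\in2^j\Z^\nu$. Hence
\[\|F(b_j)\|_{w_{p,t}}\lesssim(t/m)^\nu\sum_{\dist(x,\partial\Omega_{R'})\le3\ell}e^{-u(x)/2m}.\]
For $j=0$, the right side also bounds the boundary term of \eqref{eq:qm}.

Apply \eqref{eq:qm} to $\Omega_{R'}$ and average over the integers $R'\in[R,2R]$. We always have $\ell\le4R$. A point $x$ occurs in the last sum for at most $7\ell$ values of $R'$, and only if $|x|\le14R$. We obtain
\begin{equation}\label{eq:rec}
\Theta(R,t)\lesssim\sum_{\ell=2^j\le4R}\frac{\ell}{R}\,\Theta\big(14R,\,2\max\{t,\ell\}\big).
\end{equation}

\textbf{Lowering the exponent:} Call $\gamma\ge0$ \emph{admissible} if $\Theta(R,t)\lesssim(1+R/t)^\gamma$ for all $R$ and all $t\ge t_0$. Counting lattice points shows that $\nu+\frac12$ is admissible, and that $\Theta(R,t)\lesssim1$ for $t>R$. If $\gamma$ is admissible and $t\le R$, then \eqref{eq:rec} gives
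\[\Theta(R,t)\lesssim(R/t)^{\gamma-1}+\sum_{t<\ell=2^j\le4R}(R/\ell)^{\gamma-1}.\]
The sum is geometric. So $\gamma-1$ is admissible if $\gamma>1$, and $0$ is admissible if $\gamma=\frac12$. After $\nu+1$ steps we have $\Theta(R,t)\lesssim1$. Let $R\to\infty$.
\end{proof}

When the boundary of a cube stays linearly far from its center, it has a spanning chain that is simple near the center.

\begin{lem}[Near and far parts]\label{lem:nearfar}
Let $0<\eta\le L$, and let $\phi\colon Q\to\X$ move points a bounded distance. For all sufficiently large $R$ with $\dist(f(0),f(\partial\Omega_R))\ge\eta R$, there is a chain $T'+T''$ spanning $\Omega_R$ such that:
\begin{enumerate}
\item $|T'|\le c(LR)^\nu$, and $\supp T'$ is disjoint from $B(f(0),\eta R/2)$;
\item $T''$ is the sum of $\sigma(\tau)$ over at most $c(L/\eta)^{\nu-1}$ simplices $\tau\subset\phi(Q)$.
\end{enumerate}
\end{lem}

\begin{proof}
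Let $j$ be largest with $2^j\le\eta R/(c'L)$, where $c'\ge1$ is chosen below. Take $R$ so large that $j\ge0$ and $\phi$ moves points by at most $2^j$. Let $\Pi$ be the prism between the identity and $\phi$, and put
\[T'=\sum_{i<j}F(b_i)+\sigma\Pi f_\#z_j.\]
Let $T''$ be the image under $\sigma$ of the cone on $\phi_\#f_\#z_j$ from a point of $\phi(Q)$. Then $T'+T''$ spans $\Omega_R$.

The support of $T'$ lies within $cL2^j$ of $f(\partial\Omega_R)$. So it misses $B(f(0),\eta R/2)$ if $c'$ is large in terms of $\X$. By \eqref{eq:count},
\[|T'|\le c\sum_{i\le j}(R/2^i)^{\nu-1}(L2^i)^\nu\le c(LR)^\nu,\qquad|z_j|\le c(L/\eta)^{\nu-1}.\qedhere\]
\end{proof}

\begin{prop}[Hulls of boundedly many points]\label{prop:hull}
Suppose that $f$ is quasi-minimizing. Then there are $\eta>0$, $k$ and $D$ such that:
\begin{enumerate}
\item $\dist(f(0),f(\partial\Omega_R))\ge\eta R$ for arbitrarily large $R$;
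\item every finite subset of $Q$ lies in $\neb_D(H(A))$ for some $A$ with $|A|\le k$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $u(x)=\dist(f(0),f(x))$. For $t\ge t_0$, Proposition~\ref{prop:euclid} gives $|\{u\le t\}|\le ec_2t^\nu$. Take a maximal subset of $\{u\le t\}$ whose points are pairwise more than $t$ apart. The balls of radius $t/2$ around its points are disjoint, and their lattice points lie in $\{u\le(1+L)t\}$. So $\{u\le t\}$ is covered by $N$ balls of radius $t$, with $N$ independent of $t$. These balls meet at most $3Nt$ of the spheres $\partial\Omega_{R'}$. Take $t=R/4N$ with $R$ large. Then $u>t$ on $\partial\Omega_{R'}$ for some $R'\in[R,2R]$. This proves (1), with $\eta=1/8N$.

For such radii, apply Lemma~\ref{lem:nearfar} with $\phi$ the identity. Let $A$ be the vertex set of the simplices defining $T''$. Then $|A|$ is bounded independently of the radius, and $\supp T''\subset\neb_\kappa(H(A))$.

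Let $x$ belong to a given finite subset of $\Z^\nu$, and use \eqref{eq:qm} with $p=f(x)$ and $t=t_0$. The left side is at least $1$. The contributions of $T'$ and of the boundary tend to $0$ as the radius grows, since they have polynomially many terms, each exponentially small. So eventually $\|T''\|_{w_{p,t_0}}\ge1/2t_0$. By \eqref{eq:simplex}, this bounds $\dist(f(x),\supp T'')$ independently of $x$.
\end{proof}

\section{The distortion gap}\label{sec:gap}

\subsection{Coarse flats in cube complexes}
The next proposition uses the support of a top-dimensional cycle, as in \cite{BKS,Hua}. Those papers assume that the map is a quasi-isometric embedding, which is what we have to show.

\begin{prop}\label{prop:cubical}
Let $Y$ be a locally finite CAT(0) cube complex of dimension at most $\nu$, and let $g\colon\Z^\nu\to Y^{(0)}$ be a Lipschitz coarse embedding. Suppose that $\dist(g(0),g(\partial\Omega_{R_n}))\ge\eta R_n$ for some $\eta>0$ and some $R_n\to\infty$. Then $g$ is a quasi-isometric embedding.
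\end{prop}

\begin{proof}
Put $o=g(0)$. By geodesic coning, extend $g$ to a continuous map $G\colon\R^\nu\to Y$ under which the simplices of the triangulation have uniformly bounded images. Then $G$ is proper. For a $\nu$--cube $C$, let $m(C)\in\Z/2$ be the degree of $G$ over its interior. Let $\Sigma$ be the union of the closed $\nu$--cubes with $m(C)=1$.

\textbf{$\Sigma$ is Hausdorff close to the image:} Let $N$ be the union of the closed cubes that meet $G(\R^\nu)$, so that $\Sigma\subset N$. Since $\dim N\le\nu$, the locally finite homology class $G_*[\R^\nu]$ of $N$ is represented by the cellular cycle $\sum m(C)C$.

Choose a continuous map $\rho\colon N\to\R^\nu$ with $G\rho$ at bounded distance from the identity. To do so, choose it on vertices and extend multilinearly; images of cubes are uniformly bounded because $g$ is a coarse embedding. Then $\rho$ is proper. The map $\rho G$ is at bounded distance from the identity, and hence properly homotopic to it. So $\rho$ sends the cycle to the fundamental class, and $\rho(\Sigma)=\R^\nu$. It follows that $G(\R^\nu)$ lies in a bounded neighborhood of $\Sigma$.

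\textbf{Types of hyperplanes:} For a hyperplane $h$, let $\chi_h\colon Y\to[0,1]$ be the coordinate across the carrier of $h$, extended by constants, with $\chi_h(o)=0$. Triangulate $\partial\Omega_1$ with small mesh and finite vertex set $V$. For $v\in V$, put $v_n=g(\lfloor R_nv\rfloor)$.

In $Y$, the convex hull of a ball of radius $r$ about a vertex lies in the concentric ball of radius $\nu r$, for integer $r$. So we can choose the mesh such that, for large $n$ and each simplex $\tau$ of this triangulation, the set $G(R_n\tau)\cup\{v_n:v\in V\cap\tau\}$ lies in a convex subcomplex $Y_{\tau,n}$ at distance at least $\eta R_n/2$ from $o$.

There are countably many hyperplanes. After passing to a subsequence, the vector $(\chi_h(v_n))_{v\in V}$ is eventually constant for each $h$. Its eventual value is the \emph{type} of $h$. There are finitely many types.

\textbf{Types determine degrees:} Let $C$ be a $\nu$--cube dual to $h_1,\dots,h_\nu$, and put $\chi=(\chi_{h_1},\dots,\chi_{h_\nu})$. As $\dim Y\le\nu$, no other cube is dual to all the $h_i$. So the preimage of $(0,1)^\nu$ under $\chi$ is the interior of $C$. Let $\lambda\colon\partial\Omega_1\to[0,1]^\nu$ be the piecewise affine map with $\lambda(v)=\lim_n\chi(v_n)$. It depends only on the types of the $h_i$.

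If all the $h_i$ crossed $Y_{\tau,n}$, this convex subcomplex would contain $C$, which is false for large $n$. So some $\chi_{h_i}$ is identically $0$ or identically $1$ on $Y_{\tau,n}$. Therefore $\lambda$ and $x\mapsto\chi G(R_nx)$ send each $\tau$ into a common facet of $[0,1]^\nu$. They are thus homotopic as maps to $\partial[0,1]^\nu$. For large $n$ the second map has degree $m(C)$, and so $m(C)=\deg\lambda$ modulo $2$.

Suppose now that $m(C)=1$. Then $\lambda$ maps onto $\partial[0,1]^\nu$. Every vertex of $[0,1]^\nu$, being an extreme point, belongs to $\lambda(V)$. Let $\mathcal H_i$ be the set of all hyperplanes of the same type as $h_i$, and pick any $h_i'\in\mathcal H_i$. For large $n$, the points $v_n$ realize all $2^\nu$ choices of sides of $h_1',\dots,h_\nu'$. So these hyperplanes cross pairwise, and are dual to a cube $C'$. Moreover $m(C')=\deg\lambda=1$.

Consequently $\Sigma$ is a finite union of subcomplexes $B$, each of which is the union of the cubes dual to all the tuples in a product $\mathcal H_1\times\dots\times\mathcal H_\nu$ of this kind.

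\textbf{Each $B$ is convex:} Suppose that a hyperplane $k\notin\bigcup\mathcal H_i$ crosses the convex hull of $B$. Then $k$ separates two $\nu$--cubes of $B$, dual to tuples $(h_i)$ and $(h_i')$. By the dimension bound, $k$ is disjoint from some $h_i$ and from some $h_j'$, and so it separates them. Hence $i=j$, since otherwise they cross.

The disjoint hyperplanes $h_i$ and $h_i'$ both separate $o$ from some $v_n$. So their halfspaces not containing $o$ are nested, and that of $k$ lies between them. Thus $k$ has the same type as $h_i$, a contradiction.

The convex hull of $B$ is therefore crossed exactly by $\bigcup\mathcal H_i$, and splits as a product of $\nu$ factors of dimension one. It is the union of its $\nu$--cubes, so it equals $B$.

\textbf{Conclusion:} Let $y\in B$ and $y'\in B'$ be vertices of two of these subcomplexes. Let $z$ be the gate of $y'$ in $B$, and $z'$ the gate of $z$ in $B'$. Then $y,z,z',y'$ lie in this order on a geodesic, and $\dist(z,z')=\dist(B,B')$. There are finitely many pairs $B,B'$. So any two vertices of $\Sigma$ are joined by a geodesic lying in a fixed neighborhood of $g(\Z^\nu)$.

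Choose a nearby point of $g(\Z^\nu)$ for each vertex of such a geodesic. Consecutive choices have preimages a bounded distance apart, as $g$ is a coarse embedding. This gives the linear bound on distortion.
\end{proof}

\subsection{Proof of Theorem~\ref{thmi:gap}}

\begin{prop}\label{prop:qi}
A quasi-minimizing Lipschitz coarse embedding $f\colon\Z^\nu\to\X$ is a quasi-isometric embedding.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:hull}(2) and Theorem~\ref{thm:BHS}(1), there are cube complexes $Y_n$ and maps $g_n\colon\Omega_n\cap\Z^\nu\to Y_n^{(0)}$ such that $\dist(g_n(x),g_n(y))$ and $\dist(f(x),f(y))$ agree up to multiplicative and additive errors independent of $n$. By Lemma~\ref{lem:growth}(1), the $Y_n$ have uniformly bounded valence.

Pass to a subsequence along which the ball of each radius about $g_n(0)$, and the value of $g_n$ at each lattice point, stabilize. The limit graph is median, since this can be checked in balls. It is therefore the $1$--skeleton of a locally finite CAT(0) cube complex $Y$, and $\dim Y\le\nu$. The limit map $g\colon\Z^\nu\to Y^{(0)}$ satisfies the same comparison with $f$. By Proposition~\ref{prop:hull}(1), it satisfies the hypotheses of Proposition~\ref{prop:cubical}. So $g$, and hence $f$, is a quasi-isometric embedding.
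\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmi:gap}]
The restriction of $f$ to $\Z^\nu$ is Lipschitz. So (1) implies (2), by Propositions~\ref{prop:qm} and~\ref{prop:qi}. Clearly (2) implies (1), and (2) implies (3) by Theorem~\ref{thm:BHS}(2).

Assume (3). Let $y\in O$ and $y'\in O'$ be points of two of the orthants, and put $z=\gate_O(y')$. Then $\dist(y,z)\le c\,\dist(y,y')+c$. By Theorem~\ref{thm:BHS}(3), $z$ is within a bounded distance of some $z'\in O'$. Join $y$ to $z$ by a quasigeodesic in $O$, and $z'$ to $y'$ by one in $O'$. This gives a sequence from $y$ to $y'$ that stays near $f(\R^\nu)$ and has $O(\dist(y,y')+1)$ steps of bounded size. Pulling it back by $f$ proves (2).
\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cori:above}]
Suppose not. Restrict $f$ to $\Z^\nu\times\Z$, and put $f_m=f(\cdot,m)$. Propositions~\ref{prop:qm} and~\ref{prop:euclid} apply to all the $f_m$, with the same $t_0$ and $c_2$. Put $p=f(0,0)$ and $w=w_{p,t_0}$, and fix $m\ge1$.

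Add to $[\Omega_R]\times\{m\}$ the prisms on $\partial[\Omega_R]$ between the consecutive levels $0,\dots,m$, and apply $\sigma f_\#$. The result spans $\Omega_R$ for $f_0$. Apply \eqref{eq:qm} to it and let $R\to\infty$. The prisms and the boundary term contribute amounts tending to $0$, since each series $\sum_xw(f_i(x))$ converges. So there is $c'$, independent of $m$, with
\[1\le c'\sum_{x\in\Z^\nu}w(f_m(x))\le c'c_2(2t_0)^\nu e^{-\dist(p,f_m(\Z^\nu))/2t_0}.\]
The right side tends to $0$ as $m\to\infty$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cori:dim}]
Let $E$ be the universal cover of the classifying space. It is uniformly contractible and quasi-isometric to $G$. So there are chain maps of bounded displacement from $\kappa$--fine chains of $G$ to cellular chains of $E$, and from these back to chains of $G$. By the acyclic carrier theorem, the composite is chain homotopic to the inclusion, with bounded displacement.

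As $E$ is contractible and $\nu$--dimensional, it has no nonzero cellular $\nu$--cycles. Applying the homotopy and then $\sigma'$, we see that every $\kappa$--fine $\nu$--cycle $Z$ bounds a $\kappa'$--fine chain in $\neb_{D_0}(\supp Z)$, for a fixed $D_0$.

Let $f\colon\Z^\nu\to G$ be any coarse embedding. Use this filling in Lemma~\ref{lem:thick}, with $h>c_1L+4s+D_0$. A vertex of $W$ outside $\neb_h(Q)$ is then within $D_0$ of $\supp T$. So whenever $B(x,2\delta)\subset\Omega_R$, the point $f(x)$ is within a fixed distance of a vertex of $T$. Each vertex serves boundedly many $x$. Treating the points near $\partial\Omega_R$ as in Proposition~\ref{prop:qm}, we get \eqref{eq:qm}. Now apply Proposition~\ref{prop:qi} and Theorem~\ref{thm:BHS}(2).

For a right-angled Artin group, the Salvetti complex has dimension $\nu$. By the Birman exact sequence, each of the listed mapping class groups is virtually an iterated extension of $\nu$ finitely generated free groups. Such an extension has a finite $\nu$--dimensional classifying space.
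\end{proof}

\section{Optimal bounds}\label{sec:bounds}

\subsection{Upper bounds}
Both parts of Theorem~\ref{thmi:bounds} follow from one covering statement.

\begin{prop}\label{prop:cover}
Let $f\colon\R^\nu\to\X$ be a $(K,C)$--quasi-isometric embedding whose image lies in a finite neighborhood of $P$. Then every bounded subset of $f(\R^\nu)$ lies within $cK^2(1+C+\log K)$ of a union of at most $cK^{2\nu-2}$ hulls $H(\tau)$, where $\tau\subset P$ and $|\tau|\le\nu+1$.
\end{prop}

\begin{proof}
Put $L=2(C+1)$, and replace $f$ by $x\mapsto f((C+1)x/K)$, restricted to $\Z^\nu$. The new map is $L$--Lipschitz, its image $Q$ is $L$--dense in the old one, and
\[\dist(f(x),f(y))\ge\frac{L|x-y|}{2K^2}-C.\]
So we can take $\Delta(r)\le6K^2r/L$ for $r\ge L$. For all large $R$, Lemma~\ref{lem:nearfar} applies with $\eta=L/4K^2$ and a map $\phi\colon Q\to P$. It gives a spanning chain $T'+T''$ in which $T''$ is a sum of at most $cK^{2\nu-2}$ chains $\sigma(\tau)$ with $\tau\subset P$.

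Let $h=c_3(L+\log K)$, where $c_3\ge2c_1+4s$ is chosen below in terms of $\X$. Put $\delta=\Delta(3h)$ and $\rho=L\delta+h+s$, so that $h\le\rho\le20K^2h$. Let $x$ belong to a given finite subset of $\Z^\nu$. We claim that $\dist(f(x),\supp T'')\le2\rho$ once $R$ is large. Since $\supp\sigma(\tau)\subset\neb_\kappa(H(\tau))$, this proves the proposition.

Suppose that the claim fails, and consider the $s$--weight
\[w(a)=\exp\Big(-\frac1s\max\{0,\ h-\dist(a,Q),\ \dist(a,f(x))-\rho\}\Big).\]
Let $W$ be the filling of $Z=F[\Omega_R]+T'+T''$ given by Proposition~\ref{prop:filling}. For large $R$, the chain $T'+T''$ misses $B(f(x),\rho)$. So Lemma~\ref{lem:thick} gives $a\in\supp W$ with $w(a)=1$. Hence $\|Z\|_w\ge1/c_0$.

On the other hand, $\|T'\|_w\to0$ as $R\to\infty$. On the supports of $F[\Omega_R]$ and $T''$ we have $w\le e^{-h/2s}$. For $F[\Omega_R]$ this is because it lies within $c_1L\le h/2$ of $Q$, and for $T''$ it is by assumption. Taking a geometric mean, on these supports
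\[w(a)\le e^{-h/4s}\,e^{-\max\{0,\dist(a,f(x))-\rho\}/2s}.\]
For $r\ge\rho$, the ball $B(f(x),r)$ meets at most $cK^{2\nu}r^\nu$ simplices of these two chains. This follows from \eqref{eq:F} and the bound on $\Delta$ for the first, and from Lemma~\ref{lem:straight}(2) for the second. Summing over annuli,
\[\|F[\Omega_R]+T''\|_w\le cK^{2\nu}\rho^\nu e^{-h/4s}\le cK^{4\nu}h^\nu e^{-h/4s}\le cK^{4\nu}e^{-h/8s}.\]
If $c_3$ is large in terms of $\X$, this is less than $1/2c_0$, a contradiction.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thmi:bounds}]
Assertion (2) is immediate from Proposition~\ref{prop:cover}, since $H(\tau)\subset H(P)$.

For (1), take orthants $O_1,\dots,O_N$ from Theorem~\ref{thm:BHS}(2). We may assume that they are pairwise at infinite Hausdorff distance. Let $a_i(t)\in O_i$ be the point with parameters $(t,\dots,t)$. For $j\ne i$ and large $t$, Theorem~\ref{thm:BHS}(3) shows that $a_i(t)$ is at distance at least $t/c$ from $\gate_{O_i}(O_j)$. The gate is a uniformly coarsely Lipschitz coarse retraction. So there is $c_4$, depending only on $\X$, such that for large $t$ the points $a_i(t)$ are pairwise at least $t/c_4$ apart and lie in $B(p,c_4t)$, where $p\in Q$ is fixed.

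These points are at bounded distance from $Q$. By Proposition~\ref{prop:cover}, they lie within a distance independent of $t$ from a union of $cK^{2\nu-2}$ hulls of at most $\nu+1$ points. By Lemma~\ref{lem:growth}(2), the part of each hull in $B(p,2c_4t)$ is covered by $c$ balls of radius $t/4c_4$. For large $t$, each of these balls accounts for at most one $a_i(t)$. So $N\le cK^{2\nu-2}$.
\end{proof}

\subsection{Examples}
The three examples below prove the optimality statement of Theorem~\ref{thmi:bounds}. Let $\nu\ge2$. We give each product its product hierarchical structure, in which the unbounded $\mathcal CU$ are the factors.

\begin{exmp}[Many orthants]
Cut $S=\partial[-1,1]^\nu$ into cubes of side $1/n$ and subdivide barycentrically. There are at least $n^{\nu-1}$ top-dimensional simplices. Color each vertex by the dimension of the cube of which it is the barycenter. Then each top simplex has one vertex of each of the $\nu$ colors.

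Let $V$ be the vertex set, and let $b\colon S\to\ell^1(V)$ give the barycentric coordinates. Up to scaling there are finitely many shapes of vertex stars, and points in disjoint simplices have images at distance $2$. So
\[c^{-1}\min\{1,n|u-u'|\}\le\|b(u)-b(u')\|\le cn|u-u'|.\]
Define $\Psi(tu)=t\,b(u)$ for $t\ge0$ and $u\in S$. The distance between $\Psi(tu)$ and $\Psi(t'u')$ is at least $|t-t'|$, and differs from $t\|b(u)-b(u')\|$ by at most $|t-t'|$. Hence
\[c^{-1}|x-x'|\le\|\Psi(x)-\Psi(x')\|\le cn|x-x'|.\]

A point of the image has at most one nonzero coordinate of each color. So the image lies in an $\ell^1$ product of $\nu$ finite wedges of rays. Each wedge embeds in the Cayley tree of the free group $F_2$, with an additive error depending on $n$. Thus $x\mapsto\Psi(x/\sqrt n)$ gives a quasiflat in $F_2^\nu$ with $K\le c\sqrt n$.

This quasiflat is a union of at least $n^{\nu-1}$ products of rays, with distinct tuples of ends. Standard orthants in $F_2^\nu$ are coarsely products of rays. The diagonal of one such product diverges from any product with a different tuple of ends. So at least $n^{\nu-1}\ge K^{2\nu-2}/c$ standard orthants are needed.
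\end{exmp}

For the other two examples, use coordinates $(y,z)$ on $\mathbb H^2$ in which the metric is $\cosh^2(z)\,dy^2+dz^2$. Both coordinates are $1$--Lipschitz, and both axes are geodesics. Let $P=\{y=0\}\times\R^{\nu-1}$. This is a union of standard orthants, and $H(P)$ lies in a bounded neighborhood of it. We construct quasiflats at finite Hausdorff distance from $P$ on which $y$ takes large values. Taking a product with $\R^{\nu-2}$ changes the constants by a bounded factor, so we may assume $\nu=2$.

\begin{exmp}[The term $K^2C$]
Travel along $\{y=0\}$ at unit speed. On reaching the origin, go out along $\{z=0\}$ at speed $K$ as far as $y=K^2C/2$, come back, and continue. The detour takes time $KC$, so this is a $(K,C)$--quasigeodesic. Its product with $\R$ reaches distance $K^2C/2$ from $P$.
\end{exmp}

\begin{exmp}[The term $K^2\log K$]\label{exmp:log}
We raise a tall fin on $P$, whose two sides are corrugated so that they touch $\{z=0\}$ in different places. Let $A$ be a large integer, and put
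\[M=e^A,\qquad\lambda=AM,\qquad\Lambda=A\lambda.\]
All implied constants in this example are absolute.

\textbf{The map:} Let $t$ be the coordinate on the factor $\R$. Let $\varphi(t)$ be the distance from $t$ to $2A\Z$, and define
\[\Xi(u,\tau)=(z,t)=\big(\varphi(\tau+u)-u,\ \tau+u\big).\]
This is a uniformly bilipschitz homeomorphism of $\R^2$. If $0\le u\le A$, then $|z|\le A$. If $u\in\{0,A\}$ and $\tau\in2A\Z$, then $z=0$.

Let $\vartheta\colon\R\to\R$ be continuous with $\vartheta(0)=0$, of slope $1$ on the intervals $[4Ak,4Ak+2A]$ for $k\in\Z$, and of slope $0$ elsewhere. For $(a,b)\in\R^2$, put
\[\zeta=|a|-b/M,\qquad\tau=\vartheta(\zeta),\qquad v=\zeta-\vartheta(\zeta)+b/2M.\]
Then $|\tau-\zeta/2|\le A$ and $\big|v-|a|/2\big|\le A$. Set
\[y=\Lambda-\min\{\Lambda,\max\{0,v-2A\}\}.\]
Let $u=u(a)$ be continuous with $u(0)=A/2$, of slope $0$ where $A/2\le|a|\le2\Lambda+6A$, and of slope $1$ elsewhere. Define $\Psi(a,b)=(y,\Xi(u,\tau))\in\mathbb H^2\times\R$.

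\textbf{Upper bound:} The coordinates of $\Psi$ are piecewise linear, and $z$ and $t$ are uniformly Lipschitz. Where $\nabla y\ne0$, we have $2A\le|a|\le2\Lambda+6A$, so $u\in\{0,A\}$ and $|z|\le A$. At such a point there are two cases. If $\vartheta'=1$, then $|\nabla y|\le1/2M$ and $\cosh z\le M$. If $\vartheta'=0$, then $\tau\in2A\Z$, so $z=0$ and $|\nabla y|\le2$. In both cases $\cosh(z)|\nabla y|\le2$. Hence $\Psi$ is uniformly Lipschitz.

\textbf{Lower bound:} Suppose that the images of $(a,b)$ and $(a',b')$ are at distance $d$. Then the values of $y$, $u$ and $\tau$ at the two points differ by $O(d)$. From the definitions,
\[|u-A/2|+2(\Lambda-y)=|a|+O(A).\]
So $\big||a|-|a'|\big|=O(d+A)$. The estimate on $\tau$ then gives $|b-b'|=O(M(d+A))=O(\lambda(d+1))$.

If $a,a'$ have the same sign, or one of them lies in $[-A/2,A/2]$, then $|a-a'|=O(d+A)$. Otherwise $|u-u'|\ge A$, and
\[|a-a'|\le|u-u'|+4\Lambda+12A=O(\lambda d).\]
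In all cases $|(a,b)-(a',b')|=O(\lambda(d+1))$.

\textbf{Conclusion:} The map $x\mapsto\Psi(\sqrt\lambda\,x)$ is a $(K,1)$--quasi-isometric embedding with $K=O(\sqrt\lambda)$. The pair $(z,t)$ takes every value in $\R^2$, and $|z|\le A$ wherever $y\ne0$. So the image is at finite Hausdorff distance from $P$. However, at $a=0$ we have
\[y=\Lambda\ge\tfrac12\lambda\log\lambda\ge c^{-1}K^2\log K.\]
Consecutive values of $\lambda$ have bounded ratio, so this gives an example for every large $K$.
\end{exmp}

\end{document}
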